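\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of Maurer's inequality for functions of bounded interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Maurer's Bernstein-type inequality for
functions of independent variables. In place of the entropy method it uses
one Cauchy-Schwarz estimate, applied first to the sum of conditional
variances and then to the function itself. The hypotheses and constants are
those of the original, and the distribution-independent bound on the
interaction term is halved.
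\end{abstract}

\section{Introduction}

A sum $f$ of independent random variables, none of which exceeds its mean by
more than $b$, obeys Bernstein's inequality
\begin{equation*}
\Pr\{f-Ef>t\}\leq \exp\left(\frac{-t^{2}}{2\sigma^{2}(f)+2bt/3}\right),
\qquad t>0,
\end{equation*}
where $\sigma^{2}(f)$ is the variance. Maurer \cite{Maurer} showed that a
bound of this form holds for general functions of independent variables,
provided that one uses the Efron-Stein estimate of the variance and adds a
term for the interaction between the variables. The purpose of this note is
to prove his theorem by a short, direct argument.

We keep the notation of \cite{Maurer}. Throughout, $\mu=\prod_{k=1}^{n}\mu_{k}$
is a product of probability measures on $\Omega=\prod_{k=1}^{n}\Omega_{k}$,
the symbols $E$ and $\Pr$ refer to $\mu$, and $\mathcal{A}(\Omega)$ consists
of the bounded measurable real functions on $\Omega$. The function
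$S_{y}^{k}f$ arises from $f$ by setting the $k$-th argument equal to
$y\in\Omega_{k}$, and
\begin{align*}
D_{y,y'}^{k}f&=S_{y}^{k}f-S_{y'}^{k}f, &
E_{k}f&=\int S_{y}^{k}f\,d\mu_{k}(y),\\
\sigma_{k}^{2}(f)&=E_{k}\left[(f-E_{k}f)^{2}\right], &
\Sigma^{2}(f)&=\sum_{k}\sigma_{k}^{2}(f).
\end{align*}
All four are functions on $\Omega$, and the first three do not depend on
$x_{k}$. We write $\sigma_{k}(f)$ and $\Sigma(f)$ for the square roots of the
last two. Of the following measures of interaction, $J$ and $J_{\mu}$ are
Maurer's, while $J_{\ast}$ is the one which arises in our proof.

\begin{definition}
For $f\in\mathcal{A}(\Omega)$ let
\begin{align*}
J(f)&=\Bigg(\sup_{\mathbf{x}\in\Omega}\sum_{k,l:k\neq l}
\sup_{z,z'\in\Omega_{l}}\sup_{y,y'\in\Omega_{k}}
\left(D_{z,z'}^{l}D_{y,y'}^{k}f\right)^{2}(\mathbf{x})\Bigg)^{1/2},\\
J_{\mu}(f)&=2\Bigg(\sup_{\mathbf{x}\in\Omega}\sum_{l}\sup_{z\in\Omega_{l}}
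\sum_{k:k\neq l}\sigma_{k}^{2}\left(f-S_{z}^{l}f\right)(\mathbf{x})\Bigg)^{1/2},\\
J_{\ast}(f)&=\Bigg(\sup_{\mathbf{x}\in\Omega}\sum_{l}\sup_{z,z'\in\Omega_{l}}
\Sigma^{2}\left(D_{z,z'}^{l}f\right)(\mathbf{x})\Bigg)^{1/2}.
\end{align*}
\end{definition}

At the end of Section \ref{SecSelfbound} we check that
\begin{equation}
J_{\ast}(f)\leq\min\left\{J_{\mu}(f),\,J(f)/2\right\}.  \label{Comparison}
\end{equation}
The first assertion of the next theorem is the main result of \cite{Maurer}.

\begin{theorem}
\label{Main}Let $f\in\mathcal{A}(\Omega)$, and assume that $f-E_{k}f\leq b$
for $k=1,\dots,n$. For every $t>0$ we then have
\begin{equation*}
\Pr\{f-Ef>t\}\leq\exp\left(\frac{-t^{2}}
{2E\left[\Sigma^{2}(f)\right]+\left(2b/3+J_{\mu}(f)\right)t}\right).
\end{equation*}
The same holds with $J_{\ast}(f)$ in place of $J_{\mu}(f)$.
\end{theorem}

Remarks:

1. The hypothesis forces $b\geq0$, since $f-E_{k}f$ has mean zero. If the
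denominator vanishes, the bound is read as $0$.

2. In \cite{Maurer} the theorem is applied to U-statistics and to regularized
least squares by way of $J_{\mu}\leq J$. By (\ref{Comparison}) one may use
$J/2$ there instead of $J$.\bigskip

The only earlier proof known to us is Maurer's, and later work such as
\cite{MaurerPontil} and \cite{LahaAustern} quotes the result from there. That
proof derives two entropy bounds from the subadditivity of entropy, one for
$f$ and one for $\Sigma^{2}(f)$. It links them by the decoupling argument of
Boucheron, Lugosi and Massart \cite{BLM}, runs Herbst's argument twice, and
recovers the constants with two further calculus lemmas. We retain Maurer's
idea that bounded interaction makes $\Sigma^{2}(f)$ self-bounding, but we need
neither entropy nor exponential moments of $\Sigma^{2}(f)$. We pass from $\mu$
to the tilted measure proportional to $e^{\beta f}d\mu$ by exchanging
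coordinates at random, and we follow two expectations along the way, those of
$\Sigma^{2}(f)$ and of $f$.

This interpolation is the familiar resampling semigroup, and its derivative is
given by a formula of Margulis-Russo type (see \cite{Russo}). Estimating the
tilted mean of $f$ by interpolation is the covariance method of Bobkov,
G\"{o}tze and Houdr\'{e} \cite{BGH} and of Houdr\'{e} and Privault \cite{HP}.
Chatterjee \cite{Chatterjee} has a related argument with exchangeable pairs.
Decreusefond and Halconruy \cite{DH} develop the semigroup and covariance
identities on general product spaces, and obtain a tail bound in terms of the
supremum of a variance proxy. Bounding the speed at which a measure moves
under a semigroup is an idea of Otto and Villani \cite{OV}. What we add is the
observation that the estimate used for $f$ also applies to $\Sigma^{2}(f)$,
where it closes to a differential inequality, with no loss in the constants of
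Theorem \ref{Main}.

The rest of the note is the proof. It relies on none of the works just cited.

\section{Proof of Theorem \protect\ref{Main}}

We first describe the interpolation. We then use it to prove a tail bound
under a self-bounding condition, and finally verify this condition for the sum
of conditional variances.

\subsection{Definitions and an interpolation lemma}

Let $f$ and $b$ be as in Theorem \ref{Main}. Fix $\beta>0$ with $\beta b<2$
and put
\begin{equation*}
\kappa=\frac{\beta}{1-\beta b/2}.
\end{equation*}
Take three independent random vectors: $X$ with law $\mu$, $Y$ with law
$e^{\beta f}d\mu/E[e^{\beta f}]$, and $U$ uniform on $(0,1)^{n}$. Expectation
with respect to them is written $\EE$. For $s\in[0,1]$ define
$Z^{s}\in\Omega$ by
\begin{equation*}
Z_{k}^{s}=
\begin{cases}
Y_{k} & \text{if }U_{k}<s,\\
X_{k} & \text{otherwise,}
\end{cases}
\end{equation*}
so that $Z^{0}=X$ and $Z^{1}=Y$. Let $\mathcal{F}_{k}$ be the $\sigma$-algebra
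generated by all $X_{j},Y_{j},U_{j}$ with $j\neq k$. For
$g\in\mathcal{A}(\Omega)$ we set, suppressing the dependence on $s$,
\begin{equation*}
\Delta_{k}g=\EE\left[\left(D_{Y_{k},X_{k}}^{k}g\right)(Z^{s})
\,\middle|\,\mathcal{F}_{k}\right].
\end{equation*}

\begin{lemma}
\label{Interpolation}For $g\in\mathcal{A}(\Omega)$ and $s\in[0,1]$
\begin{align}
\EE\left[g(Z^{s})\mid\mathcal{F}_{k}\right]
&=(E_{k}g)(Z^{s})+s\,\Delta_{k}g,  \label{Affine}\\
\frac{d}{ds}\EE\left[g(Z^{s})\right]
&=\sum_{k}\EE\left[\Delta_{k}g\right],  \label{Derivative}\\
\Delta_{k}g&\leq\kappa\;\sigma_{k}(f)(Y)\;\sigma_{k}(g)(Z^{s}).
\label{Covariance}
\end{align}
\end{lemma}

\begin{proof}
We have $g(Z^{s})=(S_{X_{k}}^{k}g)(Z^{s})
+1_{\{U_{k}<s\}}(D_{Y_{k},X_{k}}^{k}g)(Z^{s})$. This gives (\ref{Affine}),
because $X_{k}$ is independent of $\mathcal{F}_{k}$, and $U_{k}$ is
independent of $(\mathcal{F}_{k},X_{k},Y_{k})$.

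Next give each coordinate its own threshold $s_{k}$. Then (\ref{Affine}) holds
with the factor $s_{k}$, and neither $(E_{k}g)(Z^{s})$ nor $\Delta_{k}g$
depends on $s_{k}$. So $\EE[g(Z^{s})]$ is affine in each $s_{k}$, with slope
$\EE[\Delta_{k}g]$. In particular it is a polynomial, and (\ref{Derivative})
is the chain rule.

For (\ref{Covariance}) let $h=\beta(f-E_{k}f)$ and $\rho=e^{h}/E_{k}[e^{h}]$.
Given $\mathcal{F}_{k}$, the variable $Y_{k}$ has the $\mu_{k}$-density
$y\mapsto(S_{y}^{k}\rho)(Y)$. Thus $\Delta_{k}g$ is the covariance under
$\mu_{k}$ of this density and the function $y\mapsto(S_{y}^{k}g)(Z^{s})$. By
Cauchy-Schwarz it is at most $\sigma_{k}(\rho)(Y)\,\sigma_{k}(g)(Z^{s})$. Now
$|e^{h}-1|\leq|h|/(1-\beta b/2)$, which is clear where $h\leq0$ and follows
from $j!\geq2^{j-1}$ in the exponential series where $0<h\leq\beta b$. Since
$E_{k}[e^{h}]\geq1+E_{k}h=1$, we conclude that
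\begin{equation*}
\sigma_{k}^{2}(\rho)\leq\sigma_{k}^{2}(e^{h})
\leq E_{k}\left[(e^{h}-1)^{2}\right]\leq\kappa^{2}\sigma_{k}^{2}(f),
\end{equation*}
as required.
\end{proof}

\subsection{A concentration inequality}

\begin{proposition}
\label{Concentration}Let $f$ and $b$ be as in Theorem \ref{Main}, and let
$a\geq0$. If $V\in\mathcal{A}(\Omega)$ satisfies $\inf V>0$,
\begin{equation*}
\Sigma^{2}(f)\leq V\qquad\text{and}\qquad
\sum_{k}\frac{\sigma_{k}^{2}(V)}{E_{k}V}\leq a^{2},
\end{equation*}
then for every $t>0$
\begin{equation*}
\Pr\{f-Ef>t\}\leq\exp\left(\frac{-t^{2}}{2EV+(2b/3+a)t}\right).
\end{equation*}
\end{proposition}

\begin{proof}
Put $v=EV$ and $c=b/2+3a/4$. Take $\beta>0$ with $c\beta<1$, so that Lemma
\ref{Interpolation} applies, and let $\theta=a\kappa/2$. Then
\begin{equation}
\frac{1-3\theta/2}{\kappa}=\frac{1}{\beta}-c>0.  \label{Constants}
\end{equation}
Define $w(s)=\sqrt{\EE[V(Z^{s})]}$, a positive smooth function with
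$w(0)=\sqrt{v}$.

We first apply the lemma to $V$. With $q_{k}=\sigma_{k}^{2}(V)/E_{k}V$ we
claim that
\begin{equation*}
\Delta_{k}V\leq\kappa\;\sigma_{k}(f)(Y)\,
\sqrt{\EE\left[(q_{k}V)(Z^{s})\mid\mathcal{F}_{k}\right]}.
\end{equation*}
Where $\Delta_{k}V\leq0$ there is nothing to prove. Elsewhere (\ref{Affine})
gives $(E_{k}V)(Z^{s})\leq\EE[V(Z^{s})\mid\mathcal{F}_{k}]$, and the claim
follows from (\ref{Covariance}), because $q_{k}(Z^{s})$ is
$\mathcal{F}_{k}$-measurable. By (\ref{Derivative}), Cauchy-Schwarz and the
hypotheses on $V$,
\begin{equation*}
2w(s)w'(s)\leq\kappa\sqrt{\EE\left[\Sigma^{2}(f)(Y)\right]}
\sqrt{\sum\nolimits_{k}\EE\left[(q_{k}V)(Z^{s})\right]}
\leq\kappa a\,w(1)w(s).
\end{equation*}
So $w'(s)\leq\theta w(1)$, and therefore
\begin{equation}
w(s)\leq\sqrt{v}+s\theta w(1)\qquad\text{and}\qquad
w(1)\leq\frac{\sqrt{v}}{1-\theta}.  \label{Growth}
\end{equation}

Now we apply the lemma to $f$. From (\ref{Derivative}), (\ref{Covariance}) and
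Cauchy-Schwarz we get $(d/ds)\EE[f(Z^{s})]\leq\kappa w(1)w(s)$. Integrating
and inserting (\ref{Growth}),
\begin{equation}
\EE[f(Y)]-Ef\leq\kappa v\,\frac{1-\theta/2}{(1-\theta)^{2}}
\leq\frac{\kappa v}{1-3\theta/2}=\frac{v\beta}{1-c\beta},  \label{Mean}
\end{equation}
where we used $(1-\theta/2)(1-3\theta/2)\leq(1-\theta)^{2}$ and then
(\ref{Constants}).

It remains to turn this into a tail bound. The left side of (\ref{Mean}) is
the derivative of $L(\beta)=\ln E[e^{\beta(f-Ef)}]$. For the increasing
function $\beta_{r}=r/(v+cr)$ of $r>0$, inequality (\ref{Mean}) reads
$L'(\beta_{r})\leq r$, so that $(d/dr)(r\beta_{r}-L(\beta_{r}))\geq\beta_{r}$.
Hence
\begin{equation*}
t\beta_{t}-L(\beta_{t})\geq\int_{0}^{t}\frac{r\,dr}{v+cr}
\geq\frac{t^{2}/2}{v+2ct/3}=\frac{t^{2}}{2v+(2b/3+a)t}.
\end{equation*}
The second step is Jensen's inequality for the convex function $1/(v+cr)$ and
the probability density $2r/t^{2}$ on $[0,t]$, whose mean is $2t/3$. Finally
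$\Pr\{f-Ef>t\}\leq\exp(L(\beta_{t})-t\beta_{t})$ by Markov's inequality.
\end{proof}

\subsection{A self-bounding property of the sum of conditional
variances\label{SecSelfbound}}

\begin{proposition}
\label{Selfbound}If $f\in\mathcal{A}(\Omega)$, $\varepsilon>0$ and
$V=\Sigma^{2}(f)+\varepsilon$, then
\begin{equation*}
\sum_{l}\frac{\sigma_{l}^{2}(V)}{E_{l}V}\leq J_{\ast}(f)^{2}.
\end{equation*}
\end{proposition}

\begin{proof}
We evaluate all functions at a fixed $\mathbf{x}\in\Omega$, which makes
$\Sigma$ a seminorm on $\mathcal{A}(\Omega)$. Fix $l$ and put
$u(z)=\sqrt{S_{z}^{l}V}$ for $z\in\Omega_{l}$. Since
$S_{z}^{l}\sigma_{k}^{2}(f)=\sigma_{k}^{2}(S_{z}^{l}f)$ for $k\neq l$, while
$\sigma_{l}^{2}(S_{z}^{l}f)=0$, we have
\begin{equation*}
u(z)=\sqrt{\varepsilon+\sigma_{l}^{2}(f)+\Sigma^{2}(S_{z}^{l}f)}.
\end{equation*}
Only the last term depends on $z$, so the triangle inequality gives
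$|u(z)-u(z')|\leq\Sigma(D_{z,z'}^{l}f)$. With $m=\inf u$ and $M=\sup u$,
\begin{equation*}
(u^{2}-mM)^{2}-(M-m)^{2}u^{2}=(u^{2}-m^{2})(u^{2}-M^{2})\leq0.
\end{equation*}
Integrating with respect to $\mu_{l}$, as in the variance bound of Bhatia and
Davis \cite{BD}, we find
\begin{equation*}
\sigma_{l}^{2}(V)\leq E_{l}\left[(V-mM)^{2}\right]\leq(M-m)^{2}E_{l}V
\leq\sup_{z,z'}\Sigma^{2}\left(D_{z,z'}^{l}f\right)E_{l}V.
\end{equation*}
Divide by $E_{l}V$ and sum over $l$.
\end{proof}

Proposition \ref{Concentration} now applies with $V=\Sigma^{2}(f)+\varepsilon$
and $a=J_{\ast}(f)$. Letting $\varepsilon\rightarrow0$ proves Theorem
\ref{Main} with $J_{\ast}$, and the version with $J_{\mu}$ follows from
(\ref{Comparison}).

To verify (\ref{Comparison}), note that $\sigma_{l}^{2}(D_{z,z'}^{l}f)=0$ and
$D_{z,z'}^{l}f=(f-S_{z'}^{l}f)-(f-S_{z}^{l}f)$. The triangle inequality
therefore gives
\begin{equation*}
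\Sigma^{2}\left(D_{z,z'}^{l}f\right)
=\sum_{k:k\neq l}\sigma_{k}^{2}\left(D_{z,z'}^{l}f\right)
\leq4\sup_{z''\in\Omega_{l}}\sum_{k:k\neq l}
\sigma_{k}^{2}\left(f-S_{z''}^{l}f\right),
\end{equation*}
whence $J_{\ast}\leq J_{\mu}$. Also
$\sigma_{k}^{2}(g)\leq\frac{1}{4}\sup_{y,y'}(D_{y,y'}^{k}g)^{2}$, as one sees
by centering $g$ at the midpoint of its range in the $k$-th variable. Taking
$g=D_{z,z'}^{l}f$ yields $J_{\ast}\leq J/2$.

\end{document}
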